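\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\seq}{s_{\mathrm{eq}}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Pencils for elementary symmetric polynomials]
{On the size of spectrahedral representations for elementary symmetric polynomials: exponential lower bounds in the equivariant case}
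\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hyperbolicity cone of the elementary symmetric polynomial of degree $d$ in $n$ variables is defined by a linear matrix inequality of size $\binom{n}{d-1}$, due to Kummer, which is equivariant under permutations of the variables. We prove that for $n\ge 200$ every equivariant linear matrix inequality defining this cone has size at least $\frac12\binom{n}{d-1}^{1/2}$. For $d\le n/3+1$ the bound is $\frac12\binom{n}{d-1}$, and for $d=o(n)$ Kummer's size is asymptotically optimal. Thus, in the equivariant case, the question whether these cones have spectrahedral representations of polynomial size has a negative answer. The same holds for the derivative relaxations of the positive semidefinite cone, where we also find the exact order of growth in each fixed degree.

With no assumption of symmetry we prove the lower bound $d(n-d+1)/2$. We also show that for $d=\lfloor n/2\rfloor$ a representation of polynomial size would have exponentially many pairwise non-congruent permuted copies.
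\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $e_d$ be the elementary symmetric polynomial of degree $d$ in $n$ variables. We assume throughout that $2\le d\le n-1$. The set
\[
\Gamma_{n,d}=\{x\in\R^n \mid e_1(x)>0,\ldots,e_d(x)>0\}
\]
is an open convex cone, and it is the connected component of $\{e_d\neq0\}$ containing $\one=(1,\ldots,1)$ \cite{Garding,Renegar}. Its closure $\Lambda_{n,d}$ is the \emph{hyperbolicity cone} of $e_d$, also called the $(n-d)$-th derivative relaxation of the nonnegative orthant. We study how large symmetric matrices $A_1,\ldots,A_n$ must be if
\begin{equation}\label{eqn:lmi}
\Lambda_{n,d}=\{x\in\R^n\mid x_1A_1+\cdots+x_nA_n\succeq0\}.
\end{equation}

\subsection{History and motivation}
A description of the form \eqref{eqn:lmi} is called a \emph{spectrahedral representation}. It turns linear optimization over the cone into semidefinite programming. The generalized Lax conjecture predicted that every hyperbolicity cone has such a representation, and a counterexample has recently been given \cite{OpenAI}. For the cones that do have one, the next problem is its size.

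The cones $\Lambda_{n,d}$ are the basic test case. Br\"and\'en \cite{Branden14} proved that they are spectrahedral, but all known representations are exponentially large when $d$ is near $n/2$. Raghavendra, Ryder, Srivastava and Weitz \cite{RRSW} showed by a packing argument that certain perturbations of $e_d$ need size $(n/d)^{\Omega(d)}$. They left open whether $e_d$ itself has a small representation. If auxiliary variables are allowed, polynomial size suffices by a theorem of Saunderson and Parrilo \cite{SP}. These authors also asked for lower bounds for representations of $\Lambda_{n,d}$, with auxiliary variables allowed, that respect its symmetry \cite[\S5.2]{SP}.

\subsection{Summary of the main contributions}
\begin{enumerate}[1.]
\item We settle the question of \cite{RRSW} for representations \eqref{eqn:lmi} that are equivariant under the symmetric group. The constructions of Sanyal, Br\"and\'en, Saunderson and Kummer are all of this kind. We determine the smallest size up to a square for every $d$, and up to a factor $2$ for $d\le n/3+1$ (Theorem~\ref{thm:size}). The bound follows from the fact that a large Specht module has to occur in the underlying vector space (Theorem~\ref{thm:specht}).
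\item For arbitrary representations we prove a trade-off between size and symmetry (Theorem~\ref{thm:tradeoff}) and a quadratic lower bound (Theorem~\ref{thm:quadratic}). We do not prove a superpolynomial bound for arbitrary representations, and that case of the question remains open.
\item We extend the equivariant bounds to the derivative relaxations of the positive semidefinite cone, with the optimal exponent in each fixed degree (Theorem~\ref{thm:psd}).
\end{enumerate}

\subsection{Basic notation and definitions}

\begin{notation}[Sets and partitions]
We write $[n]=\{1,\ldots,n\}$, and $\one_T$ for the indicator vector of $T\subset[n]$. The symmetric group of a set $C$ is $\Sg_C$, and $\Sg_n=\Sg_{[n]}$. For a partition $\lambda=(\lambda_1,\lambda_2,\ldots)\vdash n$ we denote by $\tilde\lambda$ its transpose, by $\Sp^\lambda$ the real Specht module, and by $f^\lambda$ the dimension of $\Sp^\lambda$. We put
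\[
b(n,j)=\binom nj-\binom n{j-1}=f^{(n-j,j)}\quad(0\le j\le n/2),
\qquad \Cat_m=\frac1{m+1}\binom{2m}m .
\]
Note that $b(n,\lfloor n/2\rfloor)=\Cat_{\lceil n/2\rceil}$.
\end{notation}

\begin{definition}[Pencils]
A \emph{pencil} on a finite dimensional Euclidean space $W$ is a linear map $A(x)=\sum_ix_iA_i$, where the $A_i$ are self-adjoint operators on $W$. Its \emph{size} is $\dim W$. It \emph{defines} $\Lambda_{n,d}$ if \eqref{eqn:lmi} holds. It is \emph{equivariant} if $W$ carries an orthogonal representation $\rho$ of $\Sg_n$ such that
\[
A_{\sigma(i)}=\rho(\sigma)A_i\rho(\sigma)^{T}\qquad(\sigma\in\Sg_n,\ i\in[n]).
\]
We denote by $\seq(n,d)$ the smallest size of an equivariant pencil defining $\Lambda_{n,d}$.
\end{definition}

Requiring $\rho$ to be orthogonal is no restriction, since this can be arranged by a change of basis.

\begin{definition}[Threshold arrangements]
For subspaces $K_1,\ldots,K_n$ of a vector space $W$ and $T\subset[n]$, let $K_T=\bigcap_{i\in T}K_i$, with $K_\emptyset=W$. Let $1\le t\le n-1$. The subspaces form a \emph{threshold arrangement of level $t$} if
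\[
K_T\ne0\iff |T|\le t .
\]
The arrangement is \emph{equivariant} if $W$ is an $\Sg_n$-module and $\sigma K_i=K_{\sigma(i)}$ for all $\sigma$ and $i$.
\end{definition}

\subsection{Basic examples}

\begin{example}[Degree $n-1$]
Let $W=\one^\perp\subset\R^n$ and $\langle A(x)w,w\rangle=\sum_ix_iw_i^2$. This pencil is equivariant and defines $\Lambda_{n,n-1}$ \cite{Sanyal}. The kernel of $A_i$ is $\{w\in W\mid w_i=0\}$. A nonzero vector of $W$ can vanish on any $n-2$ coordinates, but not on $n-1$. So the kernels form a threshold arrangement of level $n-2$. We will see that every pencil defining $\Lambda_{n,d}$ gives one of level $d-1$.
\end{example}

\begin{example}[An arrangement without symmetry]\label{eg:shamir}
Let $W$ be the space of univariate polynomials of degree at most $t$, and let $K_i$ consist of those vanishing at $i$. This is a threshold arrangement of level $t$ in dimension $t+1$. It is the linear algebra behind Shamir's secret sharing scheme \cite{Shamir}; see \cite{KW} for the related notion of a monotone span program. Our main point is that an equivariant threshold arrangement is far larger.
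\end{example}

\begin{example}[An arrangement in a Specht module]\label{eg:specht}
Let $1\le j<n/2$. The multi-affine forms of degree $j$ in $n$ variables that are killed by $\sum_i\partial/\partial x_i$ form a copy of $\Sp^{(n-j,j)}$. Let $K_i$ consist of those not involving $x_i$. A nonzero form of this kind in $m$ variables exists exactly when $m\ge2j$. Hence we get an equivariant threshold arrangement of level $n-2j$.
\end{example}

\subsection{Prior work}
Sanyal \cite{Sanyal} represented $\Lambda_{n,n-1}$ in size $n-1$, and Saunderson \cite{Saunderson} represented $\Lambda_{n,n-2}$ in size $\binom n2-1$. For general $d$, the constructions of Br\"and\'en \cite{Branden14} and Amini \cite{Amini} were improved by Kummer.

\begin{theorem}[{\cite[Theorem 5.5]{Kummer21}}]\label{thm:kummer}
The cone $\Lambda_{n,d}$ is defined by an equivariant pencil on the space of multi-affine forms of degree $d-1$. In particular $\seq(n,d)\le\binom n{d-1}$.
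\end{theorem}

In the other direction, the degree $d$ is an obvious lower bound on the size of any pencil defining $\Lambda_{n,d}$, and a linear bound for $d=2$ is proved in \cite{Kummer16}. We know of no earlier bound for these cones that is superlinear in $n$, with or without symmetry. For other explicit hyperbolicity cones, Oliveira \cite{Oliveira} obtained superpolynomial bounds under a hypothesis from algebraic complexity theory.

Lower bounds under an assumption of symmetry go back to Yannakakis \cite{Yannakakis} for linear programs. They were later proved for semidefinite lifts of polytopes \cite{LRST,FSP} and for determinantal representations of the permanent \cite{LR}. We share with the work on lifts the principle that small representations of $\Sg_n$ are too special to do the job.

The paper is organized as follows. The results are stated in \S\ref{sec:results}. Facts about pencils and Specht modules are collected in \S\ref{sec:prelim}, the proofs are in \S\ref{sec:proofs}, and \S\ref{sec:conclusion} lists what remains open.

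\section{Main Results}\label{sec:results}

\begin{notation}
For the rest of the paper we put
\[
k=k(n,d)=\min\Bigl\{\,d-1,\ \Bigl\lceil\frac{n-d+1}2\Bigr\rceil\Bigr\}.
\]
Adding the inequalities $k\le d-1$ and $2k\le n-d+2$ gives
\begin{equation}\label{eqn:k}
3k\le n+1 .
\end{equation}
\end{notation}

\subsection{Equivariant pencils}

\begin{theorem}\label{thm:specht}
Suppose that an equivariant pencil on $W$ defines $\Lambda_{n,d}$. Then $W$ contains a Specht module $\Sp^\lambda$ with $\lambda_1\le n-k$ and $\tilde\lambda_1\le n-k$.
\end{theorem}

\begin{theorem}\label{thm:size}
For all $n$ and $d$ we have $\seq(n,d)\ge\min\{b(n,k),\Cat_{\lceil n/2\rceil}\}$. If $n\ge200$, then
\begin{equation}\label{eqn:size}
\seq(n,d)\ \ge\ \binom nk-\binom n{k-1}\ \ge\ \frac12\binom nk\ \ge\ \frac12\binom n{d-1}^{1/2}.
\end{equation}
If moreover $d\le n/3+1$, then
\begin{equation}\label{eqn:sharp}
\Bigl(1-\frac{d-1}{n-d+2}\Bigr)\binom n{d-1}\ \le\ \seq(n,d)\ \le\ \binom n{d-1}.
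\end{equation}
\end{theorem}

\begin{remark}
The factor on the left of \eqref{eqn:sharp} is at least $\frac12$, and tends to $1$ if $d=o(n)$. For $d=\lfloor n/2\rfloor$ we have $k=n/4+O(1)$, so that $\seq(n,d)\ge1.75^n$ for large $n$. For $d=n-1$ the first bound in \eqref{eqn:size} equals the size of Sanyal's pencil. For $d=n-2$ it is $\binom n2-n$, so Saunderson's pencil is asymptotically optimal among equivariant ones.
\end{remark}

\subsection{Arbitrary pencils}
For $\sigma\in\Sg_n$ let $A^\sigma(x)=\sum_ix_iA_{\sigma(i)}$. If $A$ defines $\Lambda_{n,d}$, then so does $A^\sigma$. Two pencils $A,A'$ on $W$ are \emph{congruent} if $A'(x)=G^TA(x)G$ for an invertible $G$ that does not depend on $x$.

\begin{theorem}\label{thm:tradeoff}
Let $A$ be any pencil of size $s$ defining $\Lambda_{n,d}$, and let $q$ be the number of congruence classes among the pencils $A^\sigma$, $\sigma\in\Sg_n$. Then $qs^2\ge\seq(n,d)$.
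\end{theorem}

In particular, for $d=\lfloor n/2\rfloor$ and large $n$, a pencil that is congruent to all its permuted copies has size at least $1.32^n$. The congruences need not form a group action.

\begin{theorem}\label{thm:quadratic}
Every pencil defining $\Lambda_{n,d}$ has size at least $d(n-d+1)/2$.
\end{theorem}

This bound is about $n^2/8$ for $d=\lfloor n/2\rfloor$, and it is attained for $d=n-1$.

\subsection{Derivative relaxations of the positive semidefinite cone}
Let $\Sigma_{n,d}$ be the cone of real symmetric $n\times n$ matrices whose vector of eigenvalues lies in $\Lambda_{n,d}$. This is the $(n-d)$-th derivative relaxation of the positive semidefinite cone. An \emph{$\Or(n)$-equivariant pencil} on $W$ is a linear map $\mathcal A$ from symmetric matrices to self-adjoint operators on $W$ such that
\[
\mathcal A(gXg^T)=\rho(g)\mathcal A(X)\rho(g)^T\qquad(g\in\Or(n))
\]
for some continuous orthogonal representation $\rho$ of $\Or(n)$ on $W$.

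\begin{theorem}\label{thm:psd}
Let $\mathcal A$ be an $\Or(n)$-equivariant pencil on $W$ with $\Sigma_{n,d}=\{X\mid\mathcal A(X)\succeq0\}$. Then $\dim W\ge\seq(n,d)$. If $n\ge6d-4$, then also
\[
\dim W\ \ge\ 4^{d-1}\binom{\lfloor n/2\rfloor}{2d-2}.
\]
\end{theorem}

For fixed $d$, the $\Or(n)$-equivariant pencil constructed in \cite{Kummer21} has size $O(n^{2d-2})$. So the smallest size has order exactly $n^{2d-2}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The kernels of a pencil}
Let $A$ define $\Lambda_{n,d}$. This cone contains the nonnegative orthant, so every $A_i$ is positive semidefinite. Therefore
\begin{equation}\label{eqn:kernels}
\ker A(\one_T)=\bigcap_{i\in T}\ker A_i\qquad(T\subset[n]).
\end{equation}
In particular, $\ker A(\one)$ is killed by all the $A_i$. Restricting $A$ to its orthogonal complement changes neither the cone nor the property of being equivariant. We may thus assume that $A(\one)\succ0$, and we then call $A$ \emph{reduced}.

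\begin{lemma}\label{lem:kernels}
Let $A$ be a reduced pencil defining $\Lambda_{n,d}$. Then $A(x)\succ0$ if and only if $x\in\Gamma_{n,d}$. The subspaces $K_i=\ker A_i$ form a threshold arrangement of level $d-1$, which is equivariant if $A$ is.
\end{lemma}

\begin{proof}
If $A(x)\succ0$, then $x$ lies in the interior of $\Lambda_{n,d}$, which is $\Gamma_{n,d}$. If $x\in\Gamma_{n,d}$, then $A(x-\varepsilon\one)\succeq0$ for some $\varepsilon>0$, and hence $A(x)\succ0$. Since $e_j(\one_T)=\binom{|T|}j$, we have $\one_T\in\Gamma_{n,d}$ exactly when $|T|\ge d$. Now use \eqref{eqn:kernels}. The claim about equivariance is clear.
\end{proof}

The subspace arrangement attached to a pencil of positive semidefinite matrices was used by Br\"and\'en \cite{Branden11} to obstruct determinantal representations.

\subsection{Antisymmetrizers}
For a non-empty set $C\subset[n]$ let
\[
a_C=\frac1{|C|!}\sum_{\sigma\in\Sg_C}\sgn(\sigma)\,\sigma\ \in\ \R[\Sg_n].
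\]
This is an idempotent. For $z\notin C$, the decomposition of $\Sg_{C\cup\{z\}}$ into cosets of $\Sg_C$ gives
\begin{equation}\label{eqn:coset}
a_{C\cup\{z\}}=\frac1{|C|+1}\Bigl(1-\sum_{c\in C}(c\ z)\Bigr)a_C .
\end{equation}
For a set partition $\mathcal C$ of $[n]$ we put $a_{\mathcal C}=\prod_{C\in\mathcal C}a_C$; the factors commute. The next lemma is standard (see \cite{James}).

\begin{lemma}\label{lem:anti}
Let $\lambda\vdash n$, and let $\mathcal C$ be a set partition of $[n]$.
\begin{enumerate}[(a)]
\item If $\mathcal C$ consists of the columns of a tableau of shape $\lambda$, then $a_{\mathcal C}\Sp^\lambda\ne0$.
\item If $\mathcal C$ has fewer than $\lambda_1$ blocks, then $a_{\mathcal C}\Sp^\lambda=0$.
\item If $2t\le n$ and $\lambda_1\le n-t$, then $\Sp^\lambda$ contains a nonzero vector on which each of $t$ disjoint transpositions acts by $-1$.
\end{enumerate}
\end{lemma}

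\begin{proof}
Let $\nu\vdash n$ list the sizes of the blocks of $\mathcal C$. We have $a_{\mathcal C}\Sp^\lambda\neq0$ if and only if $\Sp^{\tilde\lambda}\cong\Sp^\lambda\otimes\sgn$ has a nonzero vector fixed by $\prod_{C\in\mathcal C}\Sg_C$. By Young's rule this holds if and only if $\tilde\lambda$ dominates $\nu$, that is, if and only if $\tilde\nu$ dominates $\lambda$. In (a) we have $\tilde\nu=\lambda$, and in (b) we have $\tilde\nu_1<\lambda_1$. For (c) take $\nu=(2^t,1^{n-2t})$, so that $\tilde\nu=(n-t,t)$.
\end{proof}

\subsection{Dimensions of Specht modules}
The smallest dimensions of Specht modules were studied by Rasala \cite{Rasala}. We need a bound that is uniform in all parameters, and we include a proof. Recall that $f^\lambda=f^{\tilde\lambda}$ is the number of standard tableaux of shape $\lambda$. Put $h(\lambda)=\max\{\lambda_1,\tilde\lambda_1\}$.

\begin{lemma}\label{lem:dim}
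Let $\lambda\vdash n$ and $0\le j\le n/2$.
\begin{enumerate}[(a)]
\item If $h(\lambda)=n-j$, then $f^\lambda\ge b(n,j)$.
\item If $h(\lambda)\le\lceil n/2\rceil$, then $f^\lambda\ge\Cat_{\lceil n/2\rceil}$.
\item If $h(\lambda)\le n-j$, then $f^\lambda\ge\min\{b(n,j),\Cat_{\lceil n/2\rceil}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $\lambda_1=n-j$. Take a standard tableau of shape $(n-j,j)$. Keep its first row, and write the entries of its second row, in increasing order and row by row, into the other rows of $\lambda$. The result is a standard tableau of shape $\lambda$, and it determines the original one.

(b) We use induction on $n$, the case $n=1$ being trivial. If $n=2m$, delete a corner of $\lambda$ and apply the induction hypothesis. So let $n=2m+1$. If $h(\lambda)=m+1$, the claim is (a). Assume from now on that $h(\lambda)\le m$.

Every partition $\mu$ obtained from $\lambda$ by deleting two boxes has $f^\mu\ge\Cat_m\ge\Cat_{m+1}/4$ by induction. By the branching rule, we are done if two boxes can be deleted successively in at least four ways. If $\lambda$ has three or more corners, there are at least six ways.

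Suppose that $\lambda$ has two corners, say $\lambda=(\alpha^p,\beta^q)$ with $\alpha>\beta$. The corners can be deleted in either order, which gives two ways. Each of the inequalities
\[
\alpha-\beta\ge2,\qquad p\ge2,\qquad \beta\ge2,\qquad q\ge2
\]
gives a removable domino, and so one more way. If at most one of them holds, then $\lambda$ has two rows or two columns, contrary to $h(\lambda)\le m$. So there are at least four ways.

Finally, suppose that $\lambda$ is a rectangle. Up to transposition it has $p$ rows and $\alpha$ columns, with $p,\alpha$ odd and $3\le p\le\alpha$. We have $f^{(3,3,3)}=42=\Cat_5$ and $f^{(5,5,5)}=6006>1430=\Cat_8$. In all other cases $(p-2)\alpha\ge7$, that is, $\alpha\le m-3$. Then every partition $\mu$ obtained by deleting eight boxes has $f^\mu\ge\Cat_{m-3}\ge\Cat_{m+1}/256$ by induction. Rotating the rectangle shows that the number of ways to delete eight boxes successively is the sum of $f^\nu$ over the partitions $\nu\vdash8$ contained in $\lambda$. The partitions
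\[
(5,3),\quad(5,2,1),\quad(4,4),\quad(4,3,1),\quad(4,2,2),\quad(3,3,2)
\]
already contribute $28+64+14+70+56+42=274>256$.

(c) By (a) and (b), $f^\lambda\ge b(n,i)$ for some $i$ with $j\le i\le\lfloor n/2\rfloor$. The sequence
\[
b(n,i)=\frac{n-2i+1}{n+1}\binom{n+1}i
\]
is positive and log-concave in this range, so its minimum is attained at an endpoint.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Structural result}
The idea is to antisymmetrize a vector of $K_T$ as far as the module allows. If the module is small, the resulting vector lies in more of the subspaces $K_i$ than the threshold permits.

\begin{proposition}\label{prop:structure}
Suppose that the $\Sg_n$-module $W$ carries an equivariant threshold arrangement of level $t$. Then $W$ contains a Specht module $\Sp^\lambda$ with
\[
n-\lambda_1\ge t\qquad\text{or}\qquad\lambda_1-\lambda_2\le t .
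\]
In either case $n-\lambda_1\ge\min\{t,\lceil(n-t)/2\rceil\}$.
\end{proposition}

\begin{proof}
The sum $W_0$ of the spaces $K_T$ with $|T|=t$ is a nonzero submodule of $W$. Among the Specht modules contained in $W_0$, choose $\Sp^\lambda$ with $\lambda_1$ as small as possible. We assume that $n-\lambda_1<t$, and prove that $\lambda_1-\lambda_2\le t$.

Let $\mathcal C$ be the partition of $[n]$ into the $\lambda_1$ columns of a tableau of shape $\lambda$. By Lemma~\ref{lem:anti}(a), $a_{\mathcal C}W_0\ne0$. Hence there are a set $T$ with $|T|=t$ and a vector $w\in K_T$ such that
\[
u=a_{\mathcal C}\,w\ne0 .
\]
The complement of $T$ has $n-t<\lambda_1$ elements, so $T$ contains a whole column $C\in\mathcal C$. Every permutation occurring in $a_{\mathcal C}$ maps $C$ to itself, and therefore maps $K_C$ to itself. Since $w\in K_T\subset K_C$, we obtain $u\in K_C$.

Let $\{z\}\neq C$ be a column of length one. Merging $C$ and $\{z\}$ gives a set partition $\mathcal C'$ with $\lambda_1-1$ blocks. By Lemma~\ref{lem:anti}(b) and the choice of $\lambda$, the element $a_{\mathcal C'}$ kills every Specht module in $W_0$. Thus $a_{C\cup\{z\}}u=a_{\mathcal C'}w=0$. As $a_Cu=u$, equation \eqref{eqn:coset} turns this into the Garnir relation
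\[
u=\sum_{c\in C}(c\ z)\,u .
\]
For each $c\in C$ we have $u\in K_c$, and hence $(c\ z)u\in K_z$. It follows that $u\in K_z$.

So $u\in K_z$ for every column $\{z\}$ of length one, including $C$ itself if it has length one. There are $\lambda_1-\lambda_2$ such columns. Since $u\ne0$ and the arrangement has level $t$, we conclude that $\lambda_1-\lambda_2\le t$.

For the last assertion, note that $\lambda_2\le n-\lambda_1$. Hence $\lambda_1-\lambda_2\le t$ implies $n-2(n-\lambda_1)\le t$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:specht} and \ref{thm:size}}

\begin{proof}[Proof of Theorem \ref{thm:specht}]
We may assume that the pencil is reduced. Let $K_1,\ldots,K_n$ be the arrangement of Lemma~\ref{lem:kernels}. Suppose that the theorem fails. Then $W=W^+\oplus W^-$, where every $\Sp^\lambda$ in $W^+$ has $\lambda_1>n-k$, and every $\Sp^\lambda$ in $W^-$ has $\tilde\lambda_1>n-k$.

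Restrict to the stabilizer of $i$ in $\Sg_n$. By the branching rule, every constituent $\Sp^\mu$ of $W^+$ has $\mu_1\ge n-k$, and every constituent $\Sp^\mu$ of $W^-$ has $\tilde\mu_1\ge n-k$. A partition $\mu\vdash n-1$ with both properties would give $2(n-k)-1\le n-1$, that is, $2k\ge n$. This contradicts \eqref{eqn:k}, because $n\ge3$. So the two restrictions have no common constituent. Since $K_i$ is a module for the stabilizer of $i$, it follows that
\[
K_i=K_i^+\oplus K_i^-,\qquad\text{where } K_i^\pm=K_i\cap W^\pm .
\]
Consequently $K_T=K_T^+\oplus K_T^-$ for all $T$.

Fix $T$ with $|T|=d-1$, and choose a sign $\epsilon$ with $K_T^\epsilon\neq0$. By symmetry the same holds for all sets of size $d-1$. Hence the $K_i^\epsilon$ form an equivariant threshold arrangement of level $d-1$ in $W^\epsilon$. It remains equivariant when the action is multiplied by the sign character. So one of the modules $W^+$ and $W^-\otimes\sgn$ carries such an arrangement. All their constituents have $n-\lambda_1<k$, which contradicts Proposition~\ref{prop:structure}.
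\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}]
The first assertion follows from Theorem~\ref{thm:specht} and Lemma~\ref{lem:dim}(c).

The binomial theorem gives $\binom nk2^{-k}\le(3/2)^n$. With \eqref{eqn:k} we get
\[
b(n,k)\le\binom nk\le2^{1/3}\bigl(3\cdot2^{-2/3}\bigr)^n<1.26\cdot1.89^n .
\]
On the other hand $\Cat_m\ge4^m/((m+1)(2m+1))$, and so $\Cat_{\lceil n/2\rceil}\ge2^n/(n+2)^2$. For $n\ge200$ this exceeds $1.26\cdot1.89^n$. This proves the first inequality in \eqref{eqn:size}. The second follows from \eqref{eqn:k} and the identity
\begin{equation}\label{eqn:ratio}
b(n,k)=\Bigl(1-\frac k{n-k+1}\Bigr)\binom nk .
\end{equation}
For the third, let $m=\min\{d-1,n-d+1\}$. Then $k\le m\le2k$, so every $m$-subset of $[n]$ is a union of two $k$-subsets. Hence $\binom n{d-1}=\binom nm\le\binom nk^2$.

If $d\le n/3+1$, then $k=d-1$, and \eqref{eqn:sharp} follows from \eqref{eqn:ratio} and Theorem~\ref{thm:kummer}.
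\end{proof}

\subsection{Proof of Theorem \ref{thm:tradeoff}}

\begin{proof}
Pass to the quotient $W/\ker A(\one)$, with the inner product given by $A(\one)$. This operation is the same for all the $A^\sigma$, and it increases neither $s$ nor $q$. So we may assume that $A(\one)$ is the identity. A congruence between two of the $A^\sigma$ is then given by an orthogonal map.

Let $F=\R\langle X_1,\ldots,X_n\rangle$ be the free associative algebra. For $\sigma\in\Sg_n$ let $\pi_\sigma\colon F\to\operatorname{End}(W)$ be the homomorphism with $\pi_\sigma(X_i)=A_{\sigma(i)}$. Congruent pencils give conjugate homomorphisms, so there are at most $q$ distinct kernels. Therefore
\[
U=F\Big/\bigcap_{\sigma}\ker\pi_\sigma
\]
has dimension at most $qs^2$. We give $U$ the inner product
\[
\langle f,g\rangle=\sum_\sigma\tr\bigl(\pi_\sigma(f)^T\pi_\sigma(g)\bigr).
\]
The group $\Sg_n$ acts on $F$ by permuting the variables, and $\pi_\sigma(\tau f)=\pi_{\sigma\tau}(f)$. Hence it acts orthogonally on $U$. Let $L_i$ be left multiplication by $X_i$ on $U$. The $L_i$ are self-adjoint, the pencil $L(x)=\sum_ix_iL_i$ is equivariant, and
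\begin{equation}\label{eqn:L}
\langle f,L(x)f\rangle=\sum_\sigma\tr\bigl(\pi_\sigma(f)^TA^\sigma(x)\,\pi_\sigma(f)\bigr).
\end{equation}

If $x\in\Lambda_{n,d}$, then all $A^\sigma(x)$ are positive semidefinite, and so is $L(x)$. If $x\notin\Lambda_{n,d}$, choose a univariate polynomial $\varphi$ that equals $1$ at the negative eigenvalues of all the $A^\sigma(x)$, and $0$ at their other eigenvalues. Then \eqref{eqn:L} is negative for $f=\varphi(\sum_ix_iX_i)$. So $L$ defines $\Lambda_{n,d}$, and $qs^2\ge\dim U\ge\seq(n,d)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:quadratic}}
Let $A$ be a reduced pencil defining $\Lambda_{n,d}$, and let $K_i=\ker A_i$. We first pass to a tangent cone, which is quadratic.

\begin{lemma}\label{lem:lorentz}
If $|R|=d-2$, then $\dim K_R\ge n-d+1$.
\end{lemma}

\begin{proof}
Let $N=n-d+2\ge3$, and identify $\R^N$ with the space of vectors supported outside $R$. For $y\in\R^N$ let $A_R(y)$ be the restriction of the quadratic form $A(y)$ to $K_R=\ker A(\one_R)$. Since $A(\one_R)\succeq0$, a Schur complement shows that $A_R(y)\succ0$ if and only if $A(M\one_R+y)\succ0$ for all large $M$. By Lemma~\ref{lem:kernels}, this means that $M\one_R+y\in\Gamma_{n,d}$ for all large $M$.

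For $1\le j\le d-2$, the value $e_j(M\one_R+y)$ is positive for large $M$. For $j=d-1$ and $j=d$ it is a polynomial in $M$ of degree at most $d-2$, in which $M^{d-2}$ has the coefficient $e_1(y)$ and $e_2(y)$ respectively. So $y\in\Gamma_{N,2}$ implies $A_R(y)\succ0$. Conversely, let $A_R(y)\succ0$. The same then holds at $y'=y-\varepsilon\one_{[n]\setminus R}$ for some $\varepsilon>0$. Hence $e_1(y'),e_2(y')\ge0$, which gives $y\in\Gamma_{N,2}$. Thus $A_R(y)\succ0$ exactly on $\Gamma_{N,2}$.

The closure $\Lambda_{N,2}$ is a Lorentz cone. Let $\ell\ne0$ be a boundary point of its dual cone. Then $\ell$ vanishes at some nonzero boundary point $y$ of $\Lambda_{N,2}$, and up to a positive factor it is the only supporting functional at $y$. The form $A_R(y)$ is positive semidefinite and singular. Let $w\ne0$ lie in its kernel. The functional
\[
\Phi(w)\colon y'\longmapsto\langle A(y')w,w\rangle
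\]
is positive on $\Gamma_{N,2}$ and vanishes at $y$. After rescaling $w$ we therefore have $\Phi(w)=\ell$. So the image of the polynomial map $\Phi\colon K_R\to(\R^N)^*$ contains a hypersurface, and $\dim K_R\ge N-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quadratic}]
Let $Q\subset[n]$ with $|Q|<d-2$. Choose $R\supset Q$ with $|R|=d-2$, and distinct $i,j\notin R$. The subspaces $K_{R\cup\{i\}}$ and $K_{R\cup\{j\}}$ of $K_R$ meet only in $0$. So one of them, say the first, has codimension at least $\frac12\dim K_R$ in $K_R$. The natural map $K_R/K_{R\cup\{i\}}\to K_Q/K_{Q\cup\{i\}}$ is injective. By Lemma~\ref{lem:lorentz},
\[
\dim K_Q-\dim K_{Q\cup\{i\}}\ge\frac{n-d+1}2 .
\]
Starting from $Q=\emptyset$ and applying this $d-2$ times, we arrive at a set of size $d-2$. One more use of Lemma~\ref{lem:lorentz} gives
\[
\dim W\ge(d-2)\,\frac{n-d+1}2+(n-d+1)=\frac{d(n-d+1)}2 .\qedhere
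\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:psd}}

\begin{proof}
The pencil $A(x)=\mathcal A(\diag x)$ defines $\Lambda_{n,d}$, and it is equivariant for the permutation matrices. This gives the first bound.

Now put $t=d-1$ and $m=\lfloor n/2\rfloor$. The hypothesis $n\ge6d-4$ says that $m\ge3t+1$. The kernel of $\mathcal A(I)$ is stable under $\Or(n)$. It is killed by every $\mathcal A(X)$, because $cI\pm X\in\Sigma_{n,d}$ for large $c$. So we may assume that $A$ is reduced. Let $K_i=\ker A_i$.

\emph{Step 1: an eigenspace of the sign changes.}
For $J\subset[n]$ let $W_J$ be the subspace of $W$ on which the $j$-th sign change acts by $-1$ for $j\in J$, and by $+1$ for $j\notin J$. Sign changes fix the diagonal matrices. Hence $A(x)$ is the direct sum of its restrictions $A^{(J)}(x)$ to the spaces $W_J$.

For $y\in\R^{n-1}$ with $e_{d-1}(y)\ne0$ put
\[
\xi(y)=\Bigl(-\frac{e_d(y)}{e_{d-1}(y)},\ y\Bigr)\in\R^n .
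\]
Suppose that $y$ has positive coordinates. Then $(0,y)\in\Gamma_{n,d}$, and on the segment from $(0,y)$ to $\xi(y)$ the polynomial $e_d$ vanishes only at $\xi(y)$. So $\xi(y)$ is a boundary point of $\Lambda_{n,d}$, and $\prod_J\det A^{(J)}(\xi(y))=0$. A product of rational functions that vanishes on an open set has a factor that is identically zero. Fix $J$ such that $\det A^{(J)}(\xi(y))$ vanishes identically.

Multiplying $\rho$ by the determinant character preserves equivariance and replaces $J$ by its complement. So we may assume that $E=[n]\setminus J$ has at least $n/2\ge3t+1$ elements. Choose $T\subset E\setminus\{1\}$ with $|T|=t$. Then $\one_T=\xi(y)$, where $y$ consists of the last $n-1$ coordinates of $\one_T$. Therefore $W_J\cap K_T\ne0$. It follows that the subspaces $W_J\cap K_i$, $i\in E$, form an $\Sg_E$-equivariant threshold arrangement of level $t$ in $W_J$.

\emph{Step 2: a large weight.}
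Since $|E|\ge3t$, Proposition~\ref{prop:structure} gives a Specht module $\Sp^\lambda$ of $\Sg_E$ in $W_J$ with $\lambda_1\le|E|-t$. By Lemma~\ref{lem:anti}(c) there are $0\ne u\in W_J$ and disjoint transpositions $(p_1\,q_1),\ldots,(p_t\,q_t)$ in $\Sg_E$, each acting on $u$ by $-1$. The rotation by $\pi/2$ in the coordinate plane $\{p_l,q_l\}$ is the product of $(p_l\,q_l)$ and the sign change of one coordinate in $E$. So it also acts on $u$ by $-1$.

Take a maximal torus of $\mathrm{SO}(n)$ that consists of the rotations in $m$ disjoint coordinate planes, of which the first $t$ are these. Its weights are vectors in $\mathbb Z^m$. If $\mu$ is the weight of a nonzero component of $u$ in $W\otimes\mathbb C$, then $\mu_l\equiv2\pmod4$ for $l\le t$. In particular $\sum_l|\mu_l|\ge2t$.

\emph{Step 3: counting weights.}
We use two standard facts \cite{FH}. The set of weights of an $\Or(n)$-module is stable under signed permutations. Also, if $\mu$ is a weight and $\alpha=\pm\varepsilon_i\pm\varepsilon_j$, $i\ne j$, is a root with $\langle\mu,\alpha\rangle>0$, then $\mu-\alpha$ is a weight. Here the $\varepsilon_i$ are the unit vectors of $\mathbb Z^m$.

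Among the weights with nonnegative entries and $\sum_l\mu_l\ge2t$, choose $\mu$ of smallest Euclidean norm. Then neither of the following can happen:
\begin{enumerate}[(i)]
\item $\mu_i\ge2$ and $\mu_j=0$ for some $i,j$, since we could subtract $\varepsilon_i-\varepsilon_j$;
\item $\sum_l\mu_l\ge2t+2$ and $\mu_i,\mu_j>0$ for some $i\neq j$, since we could subtract $\varepsilon_i+\varepsilon_j$.
\end{enumerate}
If some entry were at least $2$, then all entries would be positive by (i). Their sum would be at least $m+1\ge2t+2$, contrary to (ii). So all entries are $0$ or $1$, and by (ii) the number $j$ of ones is $2t$ or $2t+1$. The signed permutations of $\mu$ are $2^j\binom mj$ distinct weights. Since $m\ge3t+1$, this number is at least $4^t\binom m{2t}$ in both cases.
\end{proof}

\section{Conclusion and open problems}\label{sec:conclusion}

We have shown that the exponential size of the known spectrahedral representations of $\Lambda_{n,d}$ and $\Sigma_{n,d}$ cannot be avoided by any construction that respects the symmetry of these cones. We end with two questions.

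\subsection{Removing the symmetry}

\begin{question}
Does every pencil defining $\Lambda_{n,\lfloor n/2\rfloor}$ have superpolynomial size?
\end{question}

This is the remaining case of the question of \cite{RRSW}. By Example~\ref{eg:shamir}, a proof must use more than the threshold property of the kernels. By Theorem~\ref{thm:tradeoff}, a counterexample must be very far from symmetric. For extended formulations of polytopes, giving up symmetry can reduce the size superpolynomially \cite{KPT}, so our results should not be taken as strong evidence for a positive answer.

\subsection{Large degrees}
Fix $r=n-d$. By Theorems \ref{thm:kummer} and \ref{thm:size}, the order of growth of $\seq(n,n-r)$ lies between $n^{\lceil(r+1)/2\rceil}$ and $n^{r+1}$. For $r=1,2$ it is $n^r$.

\begin{question}
Is $\seq(n,n-r)$ of order $n^r$ for every fixed $r$?
\end{question}

Example~\ref{eg:specht} shows that the second alternative in Proposition~\ref{prop:structure} does occur. A better lower bound would therefore need further information about the boundary of the cone.

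\end{document}
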